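\documentclass{amsproc}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\He}{\mathcal H}
\newcommand{\la}{\lambda}
\newcommand{\vac}{\mathbf 1}
\newcommand{\vi}{v^{-1}}
\newcommand{\vzv}{v\mathbf Z[v]}
\newcommand{\PM}{{+}{-}}
\newcommand{\MP}{{-}{+}}
\newcommand{\PP}{{+}{+}}
\newcommand{\MM}{{-}{-}}

\begin{document}
\title[A short proof of the Kirillov--Lascoux factorization]
{A short proof of the Kirillov--Lascoux factorization for Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kirillov and Lascoux wrote each Kazhdan--Lusztig element for a
Grassmannian as a product over the boxes of a Young diagram. We give an
elementary proof of their formula, by showing that a Temperley--Lieb
contraction either kills the product or deletes one row and one column
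of the diagram.
\end{abstract}
\maketitle

\section{Notation}

We keep the normalizations of \cite{KiL}; the standard material recalled
here can be found in \cite{D}, \cite{S}. Let $\He$ be the Hecke algebra
of $S_n$ over $\mathbf Q(v)$, with $(T_p-v)(T_p+\vi)=0$ and with the bar
involution $\overline v=\vi$, $\overline{T_p}=T_p-v+\vi$. For $r\ge1$ put
\[
T_p(r)=T_p-\frac{v^r}{[r]},\qquad\text{where }
[r]=\frac{v^r-v^{-r}}{v-\vi}.
\]
These elements are bar-invariant, because $v^{-r}/[r]=v^r/[r]-v+\vi$.

Let $0\le k\le n$ and $W_J=S_k\times S_{n-k}$. Inducing the character
$T_p\mapsto-\vi$ from $\He(W_J)$ gives an $\He$-module $M_{n,k}$. Its
standard basis consists of the words with $k$ pluses and $n-k$ minuses,
and $T_p$ acts on the letters in places $p,p+1$ by
\begin{equation}\label{action}
\begin{aligned}
(\PM)&\mapsto(\MP), &(\MP)&\mapsto(\PM)+(v-\vi)(\MP),\\
(\PP)&\mapsto-\vi(\PP),\qquad &(\MM)&\mapsto-\vi(\MM).
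\end{aligned}
\end{equation}
The generator is $\vac=({+}\dots{+}{-}\dots{-})$, and the bar involution
is $\overline{h\vac}=\overline h\vac$. We write $L$ for the set of
vectors all of whose coefficients lie in $\vzv$. The symbols $\vac$ and
$L$ will be used for all $n$ and $k$.

Words correspond to Young diagrams $\la$ with at most $k$ rows and $n-k$
columns: the word $m_\la$ has its pluses in places $k+\la_i-i+1$,
$1\le i\le k$. The box $(i,j)$, in row $i$ and column $j$, is said to have
\emph{index} $k+j-i$. Adding a box of index $p$ to $\la$ changes $\PM$ to
$\MP$ in places $p,p+1$ of $m_\la$. The \emph{Kazhdan--Lusztig element}
$C^J_\la$ is the unique bar-invariant vector in $m_\la+L$.

In a product over boxes, a box of index $p$ will contribute a factor
$T_p(r)$, which acts after the factors of all other boxes weakly above and
to the left of it. All such orderings give the same product, since the
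indices of two incomparable boxes differ by at least $2$.

\section{The main theorem}

The \emph{shifts} of a diagram $\la$ are given by $r_{ij}=0$ for
$(i,j)\notin\la$ and
\begin{equation}\label{shifts}
r_{ij}=\max(r_{i,j+1},r_{i+1,j})+1\qquad\text{for }(i,j)\in\la.
\end{equation}
Put $X_\la=\prod_{(i,j)\in\la}T_{k+j-i}(r_{ij})$.

\begin{theorem}[Kirillov--Lascoux \cite{KiL}]\label{main}
For every diagram $\la$ with at most $k$ rows and $n-k$ columns,
$X_\la\vac=C^J_\la$.
\end{theorem}

The theorem can also be read in $\He$. Let $w_0^J$ be the longest element
of $W_J$. Its Kazhdan--Lusztig element is
$C_J=\sum_{w\in W_J}(-v)^{l(w_0^J)-l(w)}T_w$, and $T_pC_J=-\vi C_J$ for
$p\ne k$ (see \cite{S}, where $H_s=-T_s$). So the map $h\vac\mapsto hC_J$
is well defined and commutes with the bar involutions. If $w_\la$ is the
minimal coset representative with $m_\la=T_{w_\la}\vac$, this map sends
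$m_\la+L$ into $T_{w_\la w_0^J}+\sum_w\vzv T_w$. Thus the theorem gives
$X_\la C_J=C_{w_\la w_0^J}$.

The proof in \cite{KiL} consists of two separate arguments. Integrality is
obtained for rectangles from the theory of Yang--Baxter bases, and then in
general by cutting off suitable rectangles and factoring through parabolic
subalgebras. The order of vanishing at $v=0$ is estimated by means of a
weight function on words. Later, de Gier and Pyatov \cite{GP} used the
Yang--Baxter equation to show that the same products solve the $q$KZ
equations in the Dyck path representation.

We shall get integrality and vanishing at $v=0$ together, from one
identity, and we shall use nothing about $C^J_\la$ beyond its definition.
For $0<k<n$ and $0<p<n$, the \emph{contraction}
$c_p\colon M_{n,k}\to M_{n-2,k-1}$ erases the letters in places $p,p+1$ and
multiplies by a scalar which depends on them:
\[
(\PM)\mapsto1,\qquad(\MP)\mapsto v,\qquad(\PP),\,(\MM)\mapsto0.
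\]
This is the cap of the Temperley--Lieb calculus (see \cite{FK}).

\begin{proposition}\label{contr}
If $m_\la$ has $\PM$ in places $p,p+1$, and erasing these letters leaves
$m_{\la'}$, then $c_pX_\la\vac=X_{\la'}\vac$ in $M_{n-2,k-1}$. Otherwise
$c_pX_\la\vac=0$.
\end{proposition}

With $C^J_\la$ in place of $X_\la\vac$, this rule is well known. Up to
normalization, it is the recursion of Lascoux and Sch\"utzenberger
(\cite{LS}; see also \cite[\S5]{BS}), and it is dual to
\cite[Theorem~3.1]{FKK}. We do not use these results. Our point is that the
rule can be checked directly on the product; this is done in Section~3.

\begin{proof}[Proof of Theorem~\ref{main}]
The vector $X_\la\vac$ is bar-invariant, so we must show that
$D=X_\la\vac-m_\la$ lies in $L$. We use induction on $n$; if $k=0$ or
$k=n$, then $D=0$. By Proposition~\ref{contr}, each $c_pD$ is equal to
$X_{\la'}\vac-m_{\la'}$, to $-v$ times a word, or to $0$. Hence
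$c_pD\in L$ for all $p$. In terms of the coefficients $d(\cdot)$ of $D$,
this says that
\begin{equation}\label{rec}
d(\alpha\,\PM\,\beta)+v\,d(\alpha\,\MP\,\beta)\in\vzv
\end{equation}
for every basis word $\alpha\,\PM\,\beta$.

By \eqref{action}, each factor of $X_\la$ adds at most one box, and $D$
involves only diagrams with fewer boxes than $\la$. In particular
$d({-}\dots{-}{+}\dots{+})=0$. Every word is reached from this one by moves
$\MP\to\PM$, so \eqref{rec} puts all the coefficients of $D$ in $\vzv$.
\end{proof}

\section{Proof of the contraction rule}

A contraction passes through a distant factor, up to renumbering of the
places:
\begin{equation}\label{far}
c_pT_q(r)=\begin{cases}T_q(r)\,c_p,&q\le p-2,\\
T_{q-2}(r)\,c_p,&q\ge p+2.\end{cases}
\end{equation}
For the other factors we have
\begin{equation}\label{near}
c_pT_p(r)=\frac{[r-1]}{[r]}\,c_p,\qquad
c_pT_{p\pm1}(r)=c_{p\pm1}-\frac{[r+1]}{[r]}\,c_p.
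\end{equation}
Indeed, let $u_p$ insert $(\MP)+\vi(\PM)$ in places $p,p+1$. Then
\eqref{action} reads $T_p=u_pc_p-\vi$, so that $T_p(r)=u_pc_p-[r+1]/[r]$;
and the definitions give $c_pu_p=[2]$ and $c_pu_{p\pm1}=1$.

Rows and columns play symmetric roles below. To exchange them, reverse all
words and change all signs: this transposes the diagrams and replaces
$k,T_p,c_p$ by $n-k,T_{n-p},c_{n-p}$.

From now on $r_{ab}$ denotes the shifts of $\la$. For a subdiagram
$\nu\subset\la$ we consider the partial product, still with the shifts of
$\la$,
\[
Y_\nu=\prod_{(a,b)\in\nu}T_{k+b-a}(r_{ab})\,\vac .
\]
Observe that for a box $(i,m)\in\la$ with $i>1$,
\begin{equation}\label{left}
r_{i-1,m}=r_{im}+1\quad\Longrightarrow\quad
r_{i-1,b}=r_{ib}+1\ \text{ for all }1\le b\le m.
\end{equation}
For if the equality holds in a column $b>1$, then
$r_{i,b-1}\ge r_{ib}+1=r_{i-1,b}$, and by \eqref{shifts} it holds in column
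$b-1$.

The first lemma is the usual fusion argument; compare the proof of
Theorem~1 in \cite{GP}.

\begin{lemma}\label{kill}
Let $2\le i\le k$, and let rows $i-1$ and $i$ of $\nu\subset\la$ have the
same length $m\ge0$. If $r_{i-1,b}=r_{ib}+1$ for $1\le b\le m$, then
$c_pY_\nu=0$ for $p=k+m-i+1$.
\end{lemma}

\begin{proof}
We use induction on $m$. The boxes of $\nu$ outside the $i\times m$
rectangle have indices $\le p-2$ or $\ge p+2$, so by \eqref{far} we may
assume that $\nu$ is this rectangle. If $m=0$, then $Y_\nu=\vac$, which has
$\PP$ in places $p,p+1$. Otherwise $Y_\nu=T_{p-1}(r)T_p(r+1)Y_\mu$, where
$r=r_{im}$ and $\mu$ is $\nu$ without $(i-1,m)$ and $(i,m)$. By
\eqref{near},
\[
c_pT_{p-1}(r)T_p(r+1)=c_{p-1}T_p(r+1)-c_p=-\frac{[r+2]}{[r+1]}\,c_{p-1},
\]
and $c_{p-1}Y_\mu=0$ by induction.
\end{proof}

In the second lemma the contraction behaves like the hole in
Sch\"utzenberger's jeu de taquin: it slides to the upper left corner,
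always choosing a neighbour with the smallest shift. Let $\rho(i,j)$ be the
$i\times j$ rectangle without its corner $(i,j)$.

\begin{lemma}\label{slide}
Let $1\le i\le k$, $1\le j\le n-k$ and $\rho(i,j)\subset\la$. Then, in
$M_{n-2,k-1}$,
\[
c_{k+j-i}\,Y_{\rho(i,j)}=\prod_{a<i,\ b<j}T_{(k-1)+b-a}(r_{ab}-1)\,\vac .
\]
\end{lemma}

\begin{proof}
We use induction on $i+j$. For $i=j=1$ the claim is $c_k\vac=\vac$. In the
other cases we may assume, after transposing if necessary, that
\begin{equation}\label{rows}
i>1\qquad\text{and}\qquad r_{i-1,b}=r_{ib}+1\ \text{ for }1\le b<j.
\end{equation}
This is clear if $i=1$ or $j=1$. If $i,j>1$, then $r_{i-1,j-1}$ equals
$r_{i,j-1}+1$ or $r_{i-1,j}+1$, and we apply \eqref{left} or its transpose.

Put $p=k+j-i$, and let $\nu$ be $\rho(i,j)$ without the box $(i-1,j)$.
Lemma~\ref{kill} gives $c_pY_\nu=0$, so by \eqref{near}
\[
c_pY_{\rho(i,j)}=c_pT_{p+1}(r_{i-1,j})Y_\nu=c_{p+1}Y_\nu .
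\]
Now $\nu$ consists of $\rho(i-1,j)$ and the boxes $(i,b)$ with $b<j$, whose
indices are at most $p-1$. By \eqref{far} and \eqref{rows},
\[
c_{p+1}Y_\nu=\Bigl(\prod_{b<j}T_{k+b-i}(r_{i-1,b}-1)\Bigr)\,
c_{p+1}Y_{\rho(i-1,j)}.
\]
The bracket is the row $a=i-1$ of the required product, and the induction
hypothesis supplies the rows above it.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{contr}]
We have $X_\la\vac=Y_\la$. Consider the letters of $m_\la$ in places
$p,p+1$.

If they are $\MP$, then $\la$ has a removable box of index $p$. Its factor
$T_p(1)$ can be applied last, and $c_pT_p(1)=0$ by \eqref{near}.

If they are $\PP$, then $\la_{i-1}=\la_i=m$ with $p=k+m-i+1$. When $m>0$ we
have $r_{i-1,m}=r_{im}+1$, since $r_{i-1,m+1}=0$. So $c_pY_\la=0$ by
\eqref{left} and Lemma~\ref{kill}. The case $\MM$ is the transpose of this
one.

If they are $\PM$, then a box $(i,j)$ of index $p$ can be added to $\la$,
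and $\la'$ is obtained from $\la$ by deleting row $i$ and column $j$. The
diagram $\la$ consists of $\rho(i,j)$, a part below row $i$ with indices
$\le p-2$, and a part to the right of column $j$ with indices $\ge p+2$. In
$\la'$ these two parts move one step up and one step left respectively, and
keep their shifts. As $k$ becomes $k-1$, their indices change exactly as in
\eqref{far}. Thus, when $c_p$ is moved through their factors, these become
the corresponding factors of $X_{\la'}$.

The rest of $\la'$ consists of the boxes $(a,b)$ with $a<i$, $b<j$. By
Lemma~\ref{slide}, it remains to see that their shifts in $\la'$ are
$r_{ab}-1$. By \eqref{shifts}, $r_{ab}$ counts the boxes in a longest path
in $\la$ which starts at $(a,b)$ and goes right and down. Hence
\[
r_{ab}=\max\{\la_t+t\mid t\ge a,\ \la_t\ge b\}-a-b+1 .
\]
Row $i$ can be omitted from this maximum, because
$\la_i+i\le\la_{i-1}+i-1$. The remaining rows are precisely those which
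occur in the same formula for $\la'$, and there each of them is either one
box shorter or one step higher. So the maximum drops by $1$.
\end{proof}

\begin{example}
Let $n=9$, $k=4$ and $\la=(5,3,2,2)$, so that
$m_\la=(\MM\PP\MP\MM{+})$. The contraction $c_4$ starts at the box $(3,3)$,
marked by a dot, and gives $\la'=(4,2,2)$. The shifts change as follows,
those covered by Lemma~\ref{slide} being in bold:
\[
\begin{matrix}
\mathbf5&\mathbf4&\mathbf3&2&1\\
\mathbf4&\mathbf3&\mathbf1\\
\mathbf3&\mathbf2&\bullet\\
2&1
\end{matrix}
\qquad\longmapsto\qquad
\begin{matrix}
\mathbf4&\mathbf3&2&1\\
\mathbf3&\mathbf2\\
2&1
\end{matrix}
\]
\end{example}

\begin{thebibliography}{FKK}

\bibitem[BS]{BS} J.~Brundan and C.~Stroppel, \emph{Highest weight
categories arising from Khovanov's diagram algebra II: Koszulity},
Transform. Groups \textbf{15} (2010), 1--45.

\bibitem[D]{D} V.~Deodhar, \emph{On some geometric aspects of Bruhat
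orderings II. The parabolic analogue of Kazhdan--Lusztig polynomials},
J. Algebra \textbf{111} (1987), 483--506.

\bibitem[FK]{FK} I.~Frenkel and M.~Khovanov, \emph{Canonical bases in
tensor products and graphical calculus for $U_q(\mathfrak{sl}_2)$},
Duke Math. J. \textbf{87} (1997), 409--480.

\bibitem[FKK]{FKK} I.~Frenkel, M.~Khovanov and A.~Kirillov, Jr.,
\emph{Kazhdan--Lusztig polynomials and canonical basis},
Transform. Groups \textbf{3} (1998), 321--336.

\bibitem[GP]{GP} J.~de Gier and P.~Pyatov, \emph{Factorised solutions of
Temperley--Lieb $q$KZ equations on a segment}, arXiv:0710.5362.

\bibitem[KiL]{KiL} A.~Kirillov, Jr. and A.~Lascoux, \emph{Factorization of
Kazhdan--Lusztig elements for Grassmanians}, Adv. Stud. Pure Math.
\textbf{28} (2000), 143--154; arXiv:math/9902072.

\bibitem[LS]{LS} A.~Lascoux and M.-P.~Sch\"utzenberger, \emph{Polyn\^omes
de Kazhdan \& Lusztig pour les grassmanniennes}, Ast\'erisque
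\textbf{87--88} (1981), 249--266.

\bibitem[S]{S} W.~Soergel, \emph{Kazhdan--Lusztig polynomials and a
combinatoric for tilting modules}, Represent. Theory \textbf{1} (1997),
83--114.

\end{thebibliography}
\end{document}
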